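\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\KA}{\mathbb K_{\boldsymbol\tau}}
\newcommand{\FA}{\mathsf F_{\boldsymbol\tau}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator*{\crit}{crit}

\begin{document}
\title{\bf Random Hermitian Matrices with a Critical External Source:\\
The $r$-Airy kernel for every sublinear rank, with the sharp error}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
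We study $n\times n$ Hermitian random matrices with a regular analytic potential and an
external source of rank $r$ whose nonzero eigenvalues are at or near the critical value.
Bertola, Buckingham, Lee, and Pierce obtained the $r$-Airy kernel at the band endpoint when
these eigenvalues are equal and $r=O(n^\gamma)$ with $\gamma<1/12$. We obtain it for every
$r=o(n)$, with equal or distinct eigenvalues and any number of bands. The relative error is
$O((r/n)^{1/3})$, and we prove a matching lower bound. Thus the range $r=o(n)$ is optimal,
and the error $O(n^{-1/3})$ stated earlier holds in general only for bounded rank. The law
of the largest eigenvalue is approximated at the same rate. The proofs rest on a double
contour formula for the kernel that holds in a fixed neighborhood of the endpoint for all
ranks up to $\eps n$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let ${\bf M}$ be an $n\times n$ Hermitian matrix with law
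\begin{equation}\label{model}
\frac1{Z_n}e^{-n\operatorname{Tr}(V({\bf M})-{\bf AM})}d{\bf M},\qquad
{\bf A}=\operatorname{diag}(a_1,\dots,a_n),
\end{equation}
where $a_1,\dots,a_r>0$ and $a_{r+1}=\dots=a_n=0$. Throughout, $r\ge1$ and $\kappa:=r/n$.

A source of small rank begins to pull eigenvalues out of the spectrum when the $a_j$ pass
a critical value. This transition was found by Baik, Ben Arous, and P\'ech\'e \cite{BBP}
for sample covariance matrices, and by P\'ech\'e \cite{P} for \eqref{model} with quadratic
$V$. At the transition the edge is described by a deformation of the Airy kernel, the
\emph{$r$-Airy kernel}; see also \cite{ADM,BP}.

For general analytic $V$, Baik and Wang \cite{BW1,BW2} found the limit laws of the largest
eigenvalues when the rank is fixed. Bertola, Buckingham, Lee, and Pierce took
$a_1=\dots=a_r$ and let the rank grow like $n^\gamma$. Away from the transition they
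reached every $\gamma<1$ \cite{BBLP2}. In the critical regime they obtained the $r$-Airy
kernel for $\gamma<1/12$ \cite[Theorem 1]{BBLP}. That bound comes from expanding a local
parametrix on a shrinking circle, and the equality of the $a_j$ keeps their
Riemann-Hilbert problem of size three. The kernel can also be reduced to ordinary
orthogonal polynomials \cite{Baik,GKM}, but the reduction involves the inverse of an
$r\times r$ matrix.

Here we remove both restrictions of \cite{BBLP} and determine the true size of the error.
We use no local parametrix. The source only prescribes the zeros of a Laplace transform.
We divide out these zeros and bound the quotient by a compactness argument.

Several ingredients are borrowed. Theorem \ref{thm3} is modeled on the exact Gaussian
formula of Br\'ezin and Hikami \cite{BH} and Johansson \cite{J}; see \cite{CZ} for other
ensembles with exact formulas of this kind. The $R$-transform is familiar as the phase of
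low-rank spherical integrals \cite{GM}. Perturbed $g$-functions and the circular contours of
Section \ref{local} appear in \cite{BBLP,BBLP2}. Lemma \ref{inversion} is an inversion
argument in the manner of Sj\"ostrand \cite{Sj}, Section \ref{error} uses a vanishing lemma
of the usual Riemann-Hilbert type, and one contour in Section \ref{kernel} is Biane's
curve \cite{Biane}.

\subsection{The kernel and its reproducing property}

Put $w=e^{-nV}$. Let $\mathcal Q$ be the $n$-dimensional span of the functions
$x^ke^{nax}$, where $a$ is an eigenvalue of ${\bf A}$ and $k$ is less than its
multiplicity. For each real $y$ there is a unique polynomial $p_y$ of degree less than $n$
with
\begin{equation}\label{repro}
\int_\R p_y(x)Q(x)w(x)\,dx=Q(y)\qquad\text{for all }Q\in\mathcal Q .
\end{equation}
The eigenvalues of ${\bf M}$ form a determinantal process with kernel
$K_n(x,y)=p_y(x)w(x)$ \cite{ZJ,BK}. Multiplying a kernel by $e^{\chi(y)-\chi(x)}$ does not
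change its correlation functions. We call this a \emph{conjugation}. The kernel used in
\cite{BBLP} is a conjugate of ours.

\subsection{The critical regime}

Let $\mu$ be the equilibrium measure of $V$, let $J$ be its support, and put
$\alpha=\min J$, $\beta=\max J$, and $g(z)=\int\log(z-s)\,d\mu(s)$. Add a constant to $V$
so that $2\Re g=V$ on $J$. For real analytic $V$ the set $J$ is a finite union of intervals,
the \emph{bands}. The potential is \emph{regular} \cite{DKMVZ,KM} if $2\Re g<V$ on
$\R\setminus J$ and the density of $\mu$ is positive inside the bands and vanishes like a
square root at their endpoints. Then
\[
2g(z)-V(z)=-\tfrac43c_1^{3/2}(z-\beta)^{3/2}\big(1+O(z-\beta)\big)
\]
with $c_1>0$. Set
\[
a_c=g'(\beta)=\tfrac12V'(\beta),\qquad q=V''(\beta)/c_1^2,\qquad
\tau_j=n^{1/3}(a_j-a_c)/c_1\quad(j\le r).
\]
As in \cite{BBLP}, $\dot\beta$ denotes the derivative at $\kappa=0$ of the right endpoint
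of the equilibrium measure of mass $1-\kappa/2$. The $r$-Airy kernel is
\begin{equation}\label{rairy}
\KA(\zeta,\zeta')=\frac1{(2\pi i)^2}\int dT\int dT'\,
\frac{e^{T^3/3-\zeta T}}{e^{T'^3/3-\zeta'T'}}
\prod_{j=1}^r\frac{T-\tau_j}{T'-\tau_j}\;\frac1{T-T'} .
\end{equation}
Here $T'$ runs from $\infty e^{-2\pi i/3}$ to $\infty e^{2\pi i/3}$ to the right of all
$\tau_j$, and $T$ runs from $\infty e^{-\pi i/3}$ to $\infty e^{\pi i/3}$ to the right of
$T'$. For equal $\tau_j$, changing the signs of $T$ and $T'$ gives the formula of
\cite{BBLP}.

\subsection{Assumptions and results}

The assumptions on the potential are those of \cite{BBLP}:
\begin{itemize}
\item[(i)] $V$ is real analytic and regular.
\item[(ii)] For some fixed $a_*\ge a_c$ we have $a_j\le a_*$ for all $j$, and
$W(x):=V(x)-a_*\max(x,0)$ satisfies $W(x)/\log|x|\to\infty$ as $|x|\to\infty$.
\item[(iii)] $g(x)-V(x)+a_cx<g(\beta)-V(\beta)+a_c\beta$ for all $x>\beta$.
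\end{itemize}
Condition (iii) defines the critical regime, and it holds for convex $V$.

\begin{thm}\label{thm1}
Fix $L\ge\max(1,c_1|\dot\beta|)$ and $0<\rho<3/2^{2/3}$. There are $\eps,C>0$ such that the
following holds whenever $r\le\eps n$, $|\tau_j|\le L$ for all $j$, and
$|\delta|\le Lrn^{-1/3}$. Write $x_\zeta=\beta+(\zeta+\delta)/(c_1n^{2/3})$.
\begin{itemize}
\item[(a)] There are real functions $\chi,\tilde\chi$ such that, for
$-Lr^{2/3}\le\zeta,\zeta'\le\rho r^{2/3}+L$,
\[
\left|\frac{e^{\tilde\chi(\zeta')-\tilde\chi(\zeta)}}{c_1n^{2/3}}K_n(x_\zeta,x_{\zeta'})
-e^{\chi(\zeta')-\chi(\zeta)}\KA(\zeta,\zeta')\right|
\le Cr^{1/3}\Big(\frac rn\Big)^{1/3}.
\]
The second term on the left is at most $Cr^{1/3}$ in modulus, and
$\KA(\zeta,\zeta)\ge r^{1/3}/C$ if $r\ge C$.
\item[(b)] Suppose that $V''(\beta)\ne0$, and let $\delta=c_1\dot\beta rn^{-1/3}$ be the
drift used in \cite{BBLP}. If $r\ge C$ and $|\zeta|\le L$, then
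\[
\frac{K_n(x_\zeta,x_\zeta)}{c_1n^{2/3}\,\KA(\zeta,\zeta)}
=1+\Theta\,q\Big(\frac rn\Big)^{1/3}\qquad\text{with}\quad\frac1{15}\le\Theta\le\frac13 .
\]
\end{itemize}
\end{thm}

By (a), the rescaled $k$-point correlation function equals
$\det[\KA(\zeta_i,\zeta_j)]+O(r^{k/3}\kappa^{1/3})$. In the setting of (b) there are two
sharp thresholds. The ratio of the two densities tends to $1$ if and only if $r=o(n)$, and
their difference tends to $0$ if and only if $r=o(n^{1/2})$.

\begin{remark}
Theorem 1 of \cite{BBLP}, in its arXiv version, states the relative error as $O(n^{-1/3})$.
By (b), a factor $r^{1/3}$ is missing there. This can already be seen for $V=x^2/2$, where
$a_c=c_1=q=1$ and $\dot\beta=-1/2$. At $x=2-\kappa/2$ the saddle points $1+t$ of the exact
formula satisfy $t^3=-\kappa(1+t/2+t^2/2)$, so that
$|\Im t|=\frac{\sqrt3}2\kappa^{1/3}(1+\kappa^{1/3}/6+\cdots)$.
\end{remark}

For large $r$ the $r$-Airy process has its own edge near
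\[
E=\min_{T>\max\tau_j}\Big(T^2+\sum_{j=1}^r\frac1{T-\tau_j}\Big)=3(r/2)^{2/3}+O(r^{1/3}).
\]
The same rate holds there. Let $\FA(\zeta)=\det(I-\KA)_{L^2(\zeta,\infty)}$ be the
distribution function of \cite{BBP}, and let $\mathsf F_{\rm TW}$ be the GUE Tracy-Widom
distribution function.

\begin{thm}\label{thm2}
Fix $L$. There are $\eps,C>0$ such that, if $r\le\eps n$ and $|\tau_j|\le L$, then for some
$\delta$ with $|\delta|\le Crn^{-1/3}$,
\[
\sup_{\zeta\ge E-L}\left|\mathbb P\Big(\lambda_{\max}\le
\beta+\frac{\zeta+\delta}{c_1n^{2/3}}\Big)-\FA(\zeta)\right|\le C\Big(\frac rn\Big)^{1/3}.
\]
Moreover $\FA(E+3^{1/3}\eta)\to\mathsf F_{\rm TW}(\eta)$ as $r\to\infty$. In particular,
$\lambda_{\max}$ has Tracy-Widom fluctuations if $r\to\infty$ and $r=o(n)$.
\end{thm}

Both theorems follow from a formula in which the $a_j$ need not be close to $a_c$. Let
$Z_0$ be the inverse of $g':(\beta,\infty)\to(0,a_c)$. The $R$-transform $Z_0(a)-1/a$ of
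$\mu$ continues holomorphically to a neighborhood of $[0,a_c]$. Let $G_0$ be a real
primitive of it.

\begin{thm}\label{thm3}
For every small $d>0$ there are $\eps_0,c,C>0$ with the following property. If
$r\le\eps_0n$ and $\max_ja_j\le a_c+\eps_0$, there is a function $G$, holomorphic in
$|a-a_c|<2d$ and real on the real axis, such that $|G-G_0|\le C\kappa$ and
\begin{equation}\label{double}
K_n(x,y)=\frac n{(2\pi i)^2}\int_\gamma dt\int_\Gamma ds\,
\frac{e^{n(G(t)-tx)}}{e^{n(G(s)-sy)}}\prod_{j=1}^n\frac{t-a_j}{s-a_j}
\left(\frac1{t-s}+H_y(t,s)\right)+O(e^{-cn})
\end{equation}
uniformly for $x,y\in[\beta-\eps_0,\beta+\eps_0]$. The function $H_y$ is holomorphic and
bounded by $C$ for $|t-a_c|,|s-a_c|<3d/2$. The contours lie in $|a-a_c|\le d$. The contour
$\Gamma$ runs upward between the points $a_c+de^{\pm2\pi i/3}$ to the right of all $a_j$,
and $\gamma$ runs upward between the points $a_\pm=a_c+de^{\pm\pi i/3}$ to the right of
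$\Gamma$.
\end{thm}

Section \ref{curve} constructs $G$. Sections \ref{initial}--\ref{error} prove
Theorem \ref{thm3}, and Section \ref{kernel} deduces Theorems \ref{thm1} and \ref{thm2}.
Constants may depend on $d$ unless we say otherwise.

\section{The perturbed spectral curve and the local coordinate $a$}\label{curve}

Let $X$ be the compact two-sheeted surface obtained by gluing two spheres along $J$. Its
branch points are the endpoints $e$ of the bands. Put $S_0=g-V$ on the first sheet, near
the real axis, and $S_0=-g$ on the second sheet. These match across $J$. Across a bounded
gap, $e^{nS_0}$ is multiplied by reciprocal unimodular constants on the two sheets. It has
no jump across the unbounded gaps.

Let $\xi=-dS_0/dz$. Let $\Sigma_\beta$ be the arc $[\beta,\infty]$ of the second sheet, and
let $\Sigma_e=\{e\}$ for $e\ne\beta$. By regularity, $\xi$ is a local coordinate at each
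branch point. Since $g''<0$ on $(\beta,\infty)$, it is also a coordinate in a neighborhood
of $\Sigma_\beta$, and $\xi(\Sigma_\beta)=[0,a_c]$. Near each $\Sigma_e$ we identify a
point of $X$ with its coordinate $a=\xi$ and write $z=Z_0(a)$. Let $\Delta(a)$ be the
distance from $a$ to $\xi(\Sigma_e)$, and set
\[
U_e(t)=\{\Delta<t\},\qquad U(t)=\bigsqcup_eU_e(t),\qquad C_k=\partial U(kd).
\]
The function $F_0=S_0+az$ satisfies $F_0'=Z_0$, and $Z_0'$ vanishes only at the branch
points. On $U_\beta$ we have $F_0=\log a+G_0$, for a suitable constant in $G_0$. Inverting
$\xi=\frac12V'(z)\pm c_1^{3/2}(z-\beta)^{1/2}(1+O(z-\beta))$ gives
\begin{equation}\label{Z0}
Z_0(a_c+t)=\beta+c_1^{-3}t^2-V''(\beta)c_1^{-6}t^3+O(t^4),\qquad
F_0(a_c)=a_c\beta-g(\beta).
\end{equation}

For a small holomorphic function $\varphi$ on a ring $\{d_1<\Delta<d_2\}$, define
$\mathcal L\varphi$ on a smaller ring by the Legendre transform
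\[
(S_0+\mathcal L\varphi)(z)=\crit_a\big[(F_0+\varphi)(a)-az\big].
\]
Here $\crit$ is the value at the critical point near $\xi(z)$, which is nondegenerate. The
inverse $\mathcal L^{-1}$ is given by the reverse transform. As maps between spaces of
bounded holomorphic functions, both are holomorphic near $0$, have the restriction map as
derivative at $0$, and commute with adding constants. The derivative of a critical value
with respect to a parameter is the derivative of the function at the critical point. Hence
\begin{equation}\label{lip}
|\mathcal L^{\pm1}\varphi_1-\mathcal L^{\pm1}\varphi_2|(a)\le
\max\big\{|\varphi_1-\varphi_2|(a'):|a'-a|\le C(\|\varphi_1\|+\|\varphi_2\|)\big\}.
\end{equation}

The source enters through the function
\[
\ell(a)=\frac1n\sum_{j=1}^r\log(1-a_j/a)\ \text{ on }U_\beta,\qquad
\ell=0\ \text{ on the other }U_e.
\]
If $\max a_j\le a_c+d/4$, then $\ell$ is holomorphic and $O(\kappa)$ for $\Delta>d/2$.

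\begin{prop}\label{glue}
Fix a small $d$, and let $\kappa$ be small and $\max a_j\le a_c+d/4$. There are a function
$h$, holomorphic on $U(8d)$ and real for real $a$, and a function $\sigma$, holomorphic on
$X\setminus U(3d/2)$ cut along the bounded gaps, both $O(\kappa)$, such that:
\begin{itemize}
\item[(a)] Across each bounded gap, $\sigma$ has constant imaginary jumps that are opposite
on the two sheets.
\item[(b)] For $2d\le\Delta\le6d$ we have $\sigma=\mathcal L(h+\ell)$ up to locally constant
imaginary terms.
\end{itemize}
\end{prop}

\begin{proof}
The cycles over the bounded gaps form half of a canonical homology basis. Let $B$ be the
symmetric bidifferential with a double pole on the diagonal and zero periods on these
cycles \cite{Fay}. Given $\varphi$ holomorphic near $C_1$, integrate $B$ against $\varphi$
over $C_1$. This gives the unique holomorphic differential $d\mathcal B\varphi$ outside
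$\overline{U(d)}$ with zero gap periods such that $d\mathcal B\varphi-d\varphi$ continues
holomorphically to $U(d)$. Its periods around the $U_e$ vanish. On the ring around each
$U_e$, let $\mathcal B\varphi$ be the primitive with mean zero on $C_9$. Note that
$\mathcal B\varphi=0$ if $\varphi$ is holomorphic in $U(d)$. Let $\mathcal P$ be the Cauchy
integral over $C_9$ in the coordinate $a$, taken on each $U_e$ separately.

Consider the map
\[
h\longmapsto\mathcal P\mathcal L^{-1}\mathcal B\mathcal L(h+\ell)
\]
on the bounded holomorphic functions on $U(8d)$. It is holomorphic in $(h,\ell)$ and
preserves reality. Its derivative in $h$ at $(0,0)$ is $\mathcal{PB}=0$. So it is a
contraction on a ball of radius $O(\kappa)$. Since $\mathcal P\ell=0$, the fixed point
satisfies
\begin{equation}\label{first}
h=\mathcal{PB}\ell+O(\kappa^2)=\mathcal B\ell-\ell+O(\kappa^2).
\end{equation}
Put $\sigma=\mathcal{BL}(h+\ell)$. Then $u=\mathcal L(h+\ell)-\sigma$ continues
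holomorphically to the inside of each ring. Also $v=h+\ell-\mathcal L^{-1}\sigma$ continues
holomorphically to the outside of each ring in the $a$-plane and vanishes at infinity. By
\eqref{lip} and the maximum principle, on each component,
\[
\max_{C_3}|v|\le\max_{C_5}|u|\le\max_{C_4}|v| .
\]
The strict maximum principle now gives $v=0$, so $\sigma=\mathcal L(h+\ell)$ on the rings.

The periods of $d\sigma$ on the cut surface vanish, so $d\sigma$ has a single-valued
primitive there. Choose it symmetric under complex conjugation and call it $\sigma$ again.
Its jumps are constant, and imaginary by symmetry. They are opposite on the two sheets
because the period around each $U_e$ is zero. Adding a real constant to $h$ on each $U_e$
gives (b).
\end{proof}

We define
\[
F=F_0+h+\ell,\qquad S=S_0+\sigma,\qquad G=G_0+h\ \text{ on }U_\beta .
\]
Thus $F$ and $S$ are Legendre transforms of each other on the rings, and
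$e^{nF(a)}=e^{nG(a)}\prod_{j=1}^n(a-a_j)$ on $U_\beta$. Near $a_c$, put
$\widetilde Z(a)=G'(a)+(1-\kappa)/a=Z_0(a)+O(\kappa)$. The next lemma is needed only for
Theorem \ref{thm1}(b).

\begin{lemma}\label{shift}
If $|\tau_j|\le L$ for all $j$, then
$\widetilde Z(a_c)=\beta+\kappa\big(\dot\beta-\frac12V''(\beta)c_1^{-3}\big)
+O(\kappa^2+\kappa n^{-1/3})$.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the complex Green function of $\C\setminus J$ with pole at infinity.
Write $\mathcal G\sim\gamma_0(z-\beta)^{1/2}$ at $\beta$. The differential
$\Omega=\frac12\,dz/(z-\beta)-\frac12\,d\mathcal G$ on $X$ has zero gap periods. Its only
poles are at $a=a_c$ and $a=0$ in $U_\beta$, with residues $1$ and $-1$. Since
$\ell=\kappa\log(1-a_c/a)+O(\kappa n^{-1/3})$, equation \eqref{first} gives, with
$t=a-a_c$,
\[
\widetilde Z-Z_0=\frac\kappa2\,\frac d{dt}\Big(\log\frac{z-\beta}{t^2}-\mathcal G\Big)
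+O(\kappa^2+\kappa n^{-1/3}).
\]
By \eqref{Z0}, the derivative at $t=0$ is $-V''(\beta)c_1^{-3}-\gamma_0c_1^{-3/2}$.

The equilibrium measure of a regular potential depends analytically on its mass \cite{KM},
and its derivative with respect to the mass is the Robin measure of $J$ \cite{BR}. So the
mass derivative of $g'$ is $\mathcal G'$. Comparing the coefficients of $(z-\beta)^{-1/2}$
gives $\dot\beta=-\frac12\gamma_0c_1^{-3/2}$.
\end{proof}

\section{Initial analysis: the amplitude and the Laplace transform}\label{initial}

We will prove Theorem \ref{thm3} by contradiction. In Sections \ref{initial}--\ref{error}
we therefore work along a sequence of models with
\[
n\to\infty,\qquad\kappa\to0,\qquad\limsup\max_ja_j\le a_c,
\]
and we pass to subsequences freely. We also take a sequence of real points $y$ satisfying
one of two conditions:
\begin{itemize}
\item[(E)] $y\to\beta$.
\item[(O)] $y\ge\beta+\eta_0$ for a fixed $\eta_0>0$, and $(1+y^2)K_n(y,y)\ge e^{-o(n)}$.
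\end{itemize}
Case (O) will turn out to be impossible, which is how outliers are excluded. In that case
$d$ may depend on $\eta_0$.

With a constant $m>0$ to be chosen, put
\[
p=mp_y,\qquad d\nu=pw\,dx-m\delta_y,\qquad\psi_1=pw,\qquad
\psi_2(z)=\frac1{2\pi i}\int\frac{d\nu(x)}{x-z}.
\]
By \eqref{repro}, $\nu$ annihilates $\mathcal Q$. On $\R\setminus\{y\}$ we have
$\psi_{2+}-\psi_{2-}=\psi_1$.

Open a thin lens around each band, leaving the endpoints at angles $\pm\pi/3$ to the band,
so that $\Re(2g-V)>0$ on the closed lenses off $J$. On the second sheet let $\psi=\psi_2$.
On the first sheet let $\psi=\psi_1\mp\psi_2$ in the upper and lower halves of the lenses,
and $\psi=\psi_1$ elsewhere. The \emph{amplitude} is
\[
\A=\psi e^{-nS}\qquad\text{on }X\setminus U(2d),
\]
and $\A_1,\A_2$ are its values on the two sheets. Outside the lenses
$\A_1=pe^{-n(g+\sigma)}$. This makes sense far from the real axis too, and it vanishes at
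infinity. On the bands,
\begin{equation}\label{band}
\A_{2+}=\A_{1-},\qquad\A_{2-}=-\A_{1+}.
\end{equation}
We choose $m$ so that
\begin{equation}\label{norm}
\sup_{X\setminus U(4d)}|\A|=1 .
\end{equation}

\begin{lemma}\label{rough}
Uniformly on $\C$ we have $|p|\le e^{n\Re g+o(n)}$. Uniformly on compact sets,
\[
|\psi_2(z)|\le(1+|z-y|^{-1})\,e^{-n\Re g(z)+o(n)}.
\]
In case \textup{(E)}, $m\le e^{-ng(\beta)+o(n)}$. In case \textup{(O)},
$m\le(1+y^2)e^{n(g(y)-V(y))+o(n)}$.
\end{lemma}

\begin{proof}
Let $Y$ be the usual $2\times2$ matrix formed from the orthogonal polynomials of degrees
$n$ and $n-1$ for $w$ and their Cauchy transforms. It has determinant $1$ and jump matrix
$\left(\begin{smallmatrix}1&w\\0&1\end{smallmatrix}\right)$. For regular $V$, the
asymptotics of \cite{DKMVZ} give $Ye^{-ng\sigma_3}=O(n^{1/6})$ uniformly on
$\C\setminus\R$, where $\sigma_3=\operatorname{diag}(1,-1)$.

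Consider the row vector $Q(z)=\frac{z-y}{1+|y|}\,(p,\psi_2)\,Y^{-1}$. Writing its entries
as integrals shows that they are polynomials. Since $\nu$ annihilates the polynomials of
degree less than $n-r$, we have $\psi_2=O(z^{r-n-1})$ along the imaginary axis. Hence
$\deg Q\le r$. By \eqref{norm}, $|Q|\le e^{o(n)}$ on a fixed small disk in the upper
half-plane away from the lenses and from $U(4d)$. Since $r=o(n)$, the same bound holds on
every compact set.

This proves the bound for $\psi_2$. It also proves the bound for $p$ on compact sets, with
an extra factor $1+|z-y|^{-1}$. The maximum principle removes that factor on
$|z-y|\le1/n$, and applied to $pe^{-ng}$ it extends the bound to infinity. In case (E), the
bound on $m$ follows by taking the residue of $\psi_2$ at $y$. In case (O), it follows from
$mK_n(y,y)=p(y)w(y)$.
\end{proof}

Thus in case (O) the point mass of $\nu$ obeys the same bound as the density of $\nu$, up
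to the factor $1+y^2$. Estimates of real integrals below include it without further
comment.

The lemma gives $\A=O(e^{o(n)})$. It also shows that, on $X\setminus U(2d)$, the jump of
$\A_1$ across the lens boundaries is exponentially small. On each gap,
\begin{equation}\label{gap}
\A_{1+}=\varpi\A_{1-},\qquad\A_{2+}=\overline\varpi\A_{2-}+O(e^{-cn}),
\end{equation}
where $\varpi$ is a unimodular constant, equal to $1$ on the unbounded gaps. These relations
persist for the analytic continuations of the boundary values. So a bound for $\A$ near a
point of a jump contour also bounds these continuations.

We next define the Laplace transform of $\nu$. Assumption (ii) gives convergence only for
$0\le\Re a\le a_*$, so we truncate. Let $R=2/d$. Let $\Pi$ be the polynomial of degree less
than $n$ that interpolates $\int_{|x|>R}e^{nax}d\nu$ at $a_1,\dots,a_n$, with
multiplicities. Then
\[
\Lambda(a)=\int_{[-R,R]}e^{nax}\,d\nu(x)+\Pi(a)
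\]
is entire and vanishes at $a_1,\dots,a_n$, with multiplicities. The $k$th divided
difference in Newton's formula for $\Pi$ is at most
$\frac{n^k}{k!}\int_{|x|>R}|x|^ne^{na_*\max(x,0)}d|\nu|$. By Lemma \ref{rough} and (ii),
for small $d$ we get
\begin{equation}\label{Pi}
|\Pi|\le R^{-2n}\qquad\text{on }U_\beta(8d).
\end{equation}
Since $\Re F_0\ge\log d-O(1)$ for $\Delta\ge d$, with a constant independent of $d$, the
term $\Pi$ will always be negligible.

On the ring $d\le\Delta\le6d$ around $\Sigma_\beta$, define
\begin{equation}\label{sharp}
\Lambda^\sharp(a)=\begin{cases}\Lambda(a)+me^{nay}&\text{in case (E), if }
|\arg(a-a_c)|<2\pi/3,\\ \Lambda(a)&\text{otherwise.}\end{cases}
\end{equation}

\section{The local analysis near the band endpoints}\label{local}

Let $e$ be the right endpoint of a band. Left endpoints are treated by reflection. Choose
$u$, a positive multiple of $(z-e)^{1/2}$ on the first sheet, so that
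\[
S_0+\xi(e)z=\text{const}-\tfrac23u^3+O(u^4).
\]
Put $\omega=e^{2\pi i/3}$. In a small disk about $e$, let $\phi_0=\psi_1$, let $\phi_1$ be
the continuation of $\psi_2$ from below, and let $\phi_{-1}$ be the continuation of
$-\psi_2$ from above. Then $\phi_{-1}+\phi_0+\phi_1=0$. Lemma \ref{rough} and the sign of
$\Re(2g-V)$ give
\begin{equation}\label{sector}
|\phi_k|\le e^{n\Re S_0(u)+o(n)}\qquad\text{for }|\arg(u\omega^{-k})|\le5\pi/12,\quad
|z-y|\ge1/n .
\end{equation}
Moreover $\phi_k=\pm\psi$ for $|\arg(u\omega^{-k})|<\pi/3$. Fix a small $\delta_0$,
independent of $d$, and let $z_k$ be the point with $u=\delta_0\omega^k$. In case (O), take
$\delta_0$ so small that $y$ is outside the disk. Consider
\begin{equation}\label{tripod}
\sum_{k=-1}^1\int_{z_*}^{z_k}\phi_k(z)e^{naz}\,dz .
\end{equation}
Apart from the pole at $y$, this does not depend on $z_*$ or on the paths. For $e\ne\beta$
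it is an entire function of $a$, and we take it as the definition of $\Lambda^\sharp$ on
$U_e$.

\begin{lemma}\label{contours}
Let $d$ be small, $d\le\Delta(a_0)\le6d$, and $z_0=Z_0(a_0)$. If $a_0$ lies on a jump
contour, continue $\psi$ from one side. Let $\gamma_0$ be a short segment through $z_0$ in
the direction of steepest descent of $\Re(S_0+a_0z)$. Then, for some $c>0$ and all $a$ in a
fixed neighborhood of $a_0$,
\[
\Lambda^\sharp(a)=\pm\int_{\gamma_0}\psi(z)e^{naz}\,dz+O\big(e^{n(\Re F_0(a_0)-c)}\big).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{rough} and \eqref{sector}, it suffices to find integration paths on which
$\Re(S_0+a_0z)$ has a strict nondegenerate maximum at the saddle $z_0$. Paths are indented
to stay at distance $1/n$ from $y$. We distinguish three cases by means of a small radius
$\rho_0$, choosing $\delta_0$, $\rho_0$, and $d$ in that order.

The far part of the real axis is harmless. For $a\in U_\beta(7d)$ and $R_0\le|x|\le R$,
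\begin{equation}\label{far}
\Re(g(x)-V(x)+ax)\le14+\Re g(x)-W(x)\le-2\log|x|,
\end{equation}
where $R_0$ does not depend on $d$. We also use the following fact. For $a>0$, the function
$\Re(az-g(z))$ strictly decreases as $z$ moves from right to left along a circle centered
at $\alpha$, and it continues to decrease along $(-\infty,\alpha)$ toward $-\infty$. On that
half-line it exceeds $\Re(g-V+az)$.

\emph{Case 1: $|a_0-\xi(e)|\le\rho_0$.} We first treat \eqref{tripod}. Define $t$ by
$(a_0-\xi(e))(z-e)=tu^2$, and put $u=|t|v$ and $\vartheta=\arg t$. Up to a constant and the
factor $|t|^3$, the phase is
\[
\varphi(v)+O(|t||v|^4),\qquad\varphi(v)=-\tfrac23v^3+e^{i\vartheta}v^2 .
\]
Rotation by $\omega$ and conjugation permute the three sectors, so we may assume
$0\le\vartheta\le\pi/3$. Let $v_*$ be the point where the horizontal line through
$e^{i\vartheta}$ meets the ray $\arg v=\pi/3$. Take $z_*$ to be its image, and use the
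following paths.
\begin{itemize}
\item For $\phi_0$, go from $v_*$ horizontally to the right.
\item For $\phi_1$, go from $v_*$ horizontally to $i\sin\vartheta$, and then in the
direction $\omega$.
\item For $\phi_{-1}$, go from $-v_*$ outward along the ray $\arg v=-2\pi/3$.
\end{itemize}
On the horizontal parts $v=e^{i\vartheta}+s$ with $s\ge-\cos\vartheta$, and
\[
\Re\big(\varphi(v)-\varphi(e^{i\vartheta})\big)=-\tfrac13s^2(2s+3\cos\vartheta)\le-s^2/6 .
\]
On the part with direction $\omega$, the argument of $\omega v(v-e^{i\vartheta})$ lies in
$[-\pi/6,\pi/3]$, so $\Re\varphi$ decreases. On the third path
$\Re\varphi=-\frac23|v|^3+|v|^2\cos(\vartheta+2\pi/3)$. This decreases, and it starts
strictly below $\Re\varphi(e^{i\vartheta})$.

If $v_*$ is near the saddle, then $\phi_0+\phi_1=-\phi_{-1}$ is exponentially smaller there
than the bound \eqref{sector} for $\phi_0$. The first two paths then combine into a single
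integral of $\phi_0$ through the saddle. For large $|v|$ all three paths satisfy
$\Re\varphi\le-c|v|^3$. So for small $\delta_0$ and $\rho_0$ the term $O(|t||v|^4)$ only
requires a small deformation near the saddle. At $|u|=\delta_0$ we join the paths to the
$z_k$ by short arcs. This proves the lemma for $e\ne\beta$.

Now let $e=\beta$. To the left of a real point $z_*$, write $d\nu$ as the jump of $\psi_2$,
and lift the two resulting integrals off the axis. Then $\Lambda-\Pi$ becomes
\eqref{tripod} plus integrals over three further pieces: the arcs centered at $\alpha$ from
$z_{\pm1}$ to $(-\infty,\alpha)$, the real axis to the left of these arcs, and the real
axis to the right of the disk. On these pieces $\Re(S_0+a_cz)$ is below $F_0(a_c)$ by a
fixed margin, by the fact above and (iii). With \eqref{far}, they are negligible for small
$\rho_0$.

In case (E) it remains to account for the pole. Moving a path across $y$ changes
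\eqref{tripod} by $\pm me^{nay}$. By Lemma \ref{rough}, this term is at most of the size
attached to $v=0$. It is negligible if $\arg t$ is near $0$ or $\pm2\pi/3$, since then
$\Re t^3>0$. For other $t$ the paths avoid $u=0$. The paths of $\phi_{\pm1}$ together cross
the real axis to the left of $y$ if $|\arg t|<2\pi/3$, and to the right of $y$ otherwise.
This is exactly the distinction in \eqref{sharp}.

\emph{Case 2: $a_0\in U_\beta$ is within $6d$ of a real point
$a\in[\rho_0/2,a_c-\rho_0/2]$.} Take the circle centered at $\alpha$ through $b=Z_0(a)$. The
part of $\int e^{nax}d\nu$ inside it equals $-\oint\psi_2e^{naz}dz$. On the circle,
$\Re(az-g)$ has a strict maximum at $b$, which is nondegenerate because $g''(b)<0$. The real
axis to the left lies lower. For $x\ge b$, the function $a'x-F_0(a')$ has derivative
$x-Z_0(a')\ge0$ on $[a,a_c]$. So (iii) gives
\[
g(x)-V(x)+ax-F_0(a)\le g(x)-V(x)+a_cx-F_0(a_c)<0 .
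\]
By compactness and \eqref{far}, for small $d$ a small deformation of the circle works for
$a_0$.

\emph{Case 3: $a_0\in U_\beta$ and $|a_0|\le\rho_0$.} Now $z_0=1/a_0+O(1)$, and we use the
circle $z=z_0e^{i\vartheta}$. On it, $\Re(a_0z-g)=\cos\vartheta-\log|z_0|+O(|a_0|)$ in the
$C^2$ norm, and $\vartheta=0$ is an exact critical point. So it is the strict nondegenerate
maximum. The real axis outside the circle is negligible by \eqref{far}.
\end{proof}

On the rings we put
\[
f=\sqrt n\,\Lambda^\sharp e^{-nF}.
\]
The next lemma passes bounds between $\A$ and $f$ in both directions.

\begin{lemma}\label{inversion}
Let $2d<\Delta(a_0)<6d$. The sequence $\A$ is bounded in some neighborhood of $a_0$ if and
only if the sequence $f$ is. In that case, near $a_0$,
\begin{equation}\label{symbol}
f=\epsilon_n\sqrt{2\pi Z_0'}\;\A+o(1)
\end{equation}
with unimodular constants $\epsilon_n$.
\end{lemma}

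\begin{proof}
By Lemma \ref{contours} we may replace $\Lambda^\sharp$ by
$I(a)=\int_{\gamma_0}\A e^{n(S+az)}dz$. We have $S\to S_0$ and $S_0''=-1/Z_0'$, and the
critical value of $S+az$ is $F(a)$ up to an imaginary constant. If $\A$ is bounded, the
saddle point method gives \eqref{symbol}.

Conversely, suppose that $f$ is bounded near $a_0$. By a linear change of variable, assume
$S_0''(z_0)=-1$, so that $\gamma_0$ is horizontal. Fix $\varrho>0$ much smaller than the
length of $\gamma_0$ and the size of the neighborhood. For $|z-z_0|\ll\varrho$ put
$b_\pm=-S'(z)\pm i\varrho$. The vertical segment $[b_-,b_+]$ is a descent path through the
saddle of $F(a)-az$. Hence
\[
n\int_{b_-}^{b_+}I(a)e^{-naz}\,da=O\big(e^{n\Re S(z)}\big).
\]
The left side also equals
\[
\int_{\gamma_0}\psi(z')\,\frac{e^{nb_+(z'-z)}-e^{nb_-(z'-z)}}{z'-z}\,dz' .
\]
The saddles of $S(z')+b_\pm z'$ are close to $z\pm i\varrho$, on opposite sides of $z$.
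Split the integral in two and move each part through its saddle, keeping the endpoints
fixed. This produces the residue $\pm2\pi i\psi(z)$. Since $\A=O(e^{o(n)})$, the two
remaining integrals are at most
\[
e^{n\Re(F(b_\pm)-b_\pm z)+o(n)}\le e^{n(\Re S(z)-c)} .
\]
So $\A(z)=O(1)$.
\end{proof}

\section{The error analysis}\label{error}

\subsection{The a priori bound}

In case (E), define
\[
k(t)=\frac m{2\pi i}\int_\Gamma\frac{e^{n(sy-F(s))}}{t-s}\,ds,\qquad
N=\sqrt n\max_{|t-a_c|=2d}|k(t)| .
\]
Prolong $\Gamma$ along the rays $\arg(s-a_c)=\pm2\pi/3$ as far as $C_6$, and let $\tilde k$
be the same integral over the longer contour. By \eqref{Z0} and Lemma \ref{rough}, the
numerator $me^{n(sy-F(s))}$ is exponentially small on the added pieces. So $\tilde k-k$ is
exponentially small on $\gamma$ and for $2d\le\Delta\le5d$.

Extend $\Lambda^\sharp$ to $U_\beta(6d)$ as $\Lambda$ on the left of the longer contour and
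as $\Lambda+me^{nay}$ on its right. The zeros of $\Lambda$ cancel the poles of $e^{-nF}$,
and $\tilde k$ has the same jump as $\Lambda^\sharp e^{-nF}$. Therefore
\begin{equation}\label{split}
\Lambda^\sharp e^{-nF}=\tilde k+k_0,\qquad k_0\text{ holomorphic in }U(6d).
\end{equation}
This also holds in case (O), with $k=\tilde k=0$ and $N=0$, and on the components
$U_e$ with $e\ne\beta$, with $k=\tilde k=0$ there. By \eqref{norm} and
Lemma \ref{inversion}, $f$ is bounded on $C_5$. The maximum principle gives
\begin{equation}\label{k0}
\sqrt n\,|k_0|\le C(1+N)\qquad\text{on }U(5d).
\end{equation}

\begin{prop}\label{apriori}
We have $\liminf N>0$. In particular, case \textup{(O)} does not occur.
\end{prop}

\begin{proof}
Suppose that $N\to0$ along a subsequence. By \eqref{k0} we may assume that $\sqrt n\,k_0$
converges to a function $f_\infty$ holomorphic on $U(5d)$. Then $f\to f_\infty$ for
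$2d<\Delta<5d$. By Lemma \ref{inversion} and \eqref{norm}, $\A$ is locally bounded outside
$\overline{U(2d)}$. Passing to a further subsequence, $\A$ converges locally uniformly
there, up to the jump contours from each side, and the constants $\varpi$ converge.

Call the limit $\A$ again. It satisfies \eqref{norm}, so it is not zero. It has no jump on
the lens boundaries, and it satisfies \eqref{band} and \eqref{gap} without the error term.

By \eqref{symbol}, on the rings $\A$ is locally a constant multiple of
$f_\infty/\sqrt{Z_0'}$. This formula continues $\A_1$ and $\A_2$ into $U(2d)$, with the same
jump relations. At each endpoint the continuation is $O(|z-e|^{-1/4})$. On the
second-sheet part of $U_\beta$, the function $Z_0'$ has no zeros and has a double pole at
$a=0$. So $\A_2$ is holomorphic across $(\beta,\infty)$ and vanishes at infinity. The
function $\A_1$ vanishes at infinity as well.

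Now $\mathcal H(z)=\A_1(z)\overline{\A_2(\bar z)}$ is holomorphic off $J$, by \eqref{gap}.
It is $O(z^{-2})$ at infinity and $O(|z-e|^{-1/2})$ at the endpoints. Cauchy's theorem and
\eqref{band} give
\[
0=\int_J(\mathcal H_--\mathcal H_+)\,dx=\int_J\big(|\A_{2+}|^2+|\A_{2-}|^2\big)dx .
\]
Hence $\A_2=0$, and then $\A_1=0$. This is a contradiction.
\end{proof}

\begin{cor}\label{noout}
For each $\eta_0>0$ there are $\eps,c>0$ such that $K_n(y,y)\le e^{-cn}/(1+y^2)$ whenever
$y\ge\beta+\eta_0$, $r\le\eps n$, and $\max a_j\le a_c+\eps$.
\end{cor}

\begin{proof}
Counterexamples with $\eps=c\to0$ would form a sequence of type (O).
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

If the theorem failed, counterexamples with $\eps_0,c\to0$ and $C\to\infty$ would form a
sequence of type (E). So it suffices to prove \eqref{double} along such a sequence, with
$H_y$ bounded and an exponentially small error as $x\to\beta$.

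Let $\Gamma$ and $\gamma$ follow their rays toward $a_c$ and pass $a_c$ on the right, along
arcs whose radii tend to zero slowly. On these contours $F=F_0+o(1)$, and \eqref{Z0} gives
\begin{equation}\label{size}
\Re(sy-F(s))\le g(\beta)+o(1)\ \text{ on }\Gamma,\qquad
\Re(F(t)-tx)\le-g(\beta)+o(1)\ \text{ on }\gamma .
\end{equation}
The first inequality and Proposition \ref{apriori} give
\begin{equation}\label{mlow}
m\ge e^{-ng(\beta)-o(n)}.
\end{equation}
Choose $t_*$ with $|t_*-a_c|=2d$ and $N=\sqrt n\,|k(t_*)|$. By \eqref{k0} and
Proposition \ref{apriori}, the function
\[
H_y(t,s)=\frac{k_0(t)}{k(t_*)\,(t_*-s)}
\]
is holomorphic and bounded for $|t-a_c|,|s-a_c|<3d/2$. By construction,
\begin{equation}\label{kk}
k(t)+k_0(t)=\frac m{2\pi i}\int_\Gamma e^{n(sy-F(s))}
\Big(\frac1{t-s}+H_y(t,s)\Big)ds .
\end{equation}

It remains to invert the Laplace transform. On $\gamma$ we have
$\Lambda^\sharp-\Pi=\int_{-R}^R\psi_1(x')e^{ntx'}dx'$. Hence
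\[
\frac n{2\pi i}\int_\gamma(\Lambda^\sharp-\Pi)e^{-ntx}dt
=\frac1{2\pi i}\int_{-R}^R\psi_1(x')\frac{e^{na_+(x'-x)}-e^{na_-(x'-x)}}{x'-x}\,dx'
=\psi_1(x)+I_+-I_- .
\]
Here $I_+$ is the integral of the $a_+$ term along a path indented above $x$, and $I_-$ is
the integral of the $a_-$ term along a path indented below $x$. Deform them to the paths of
Lemma \ref{contours}, Case 1, for $a_0=a_\pm$. These paths stay at a fixed distance from
$\beta$ and are reached without crossing $x$. Thus
\[
|I_\pm|\le e^{n\Re(F_0(a_\pm)-a_\pm x)+o(n)}\le e^{-n(g(\beta)+c)},
\]
because $\Re(F_0(a_\pm)-a_\pm\beta)=-g(\beta)-d^3/(3c_1^3)+O(d^4)$. By \eqref{Pi} and
\eqref{size}, the contributions of $\Pi$ and of $\tilde k-k$ obey a bound of the same form.
Now insert \eqref{split} and \eqref{kk}, and divide by $m$ using \eqref{mlow}. Since
$\psi_1(x)=mK_n(x,y)$, we obtain \eqref{double}. \qed

\section{The kernel near the critical region}\label{kernel}

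From now on $|\tau_j|\le L$. We fix a small $d$, decrease $\eps_0$ so that it is much
smaller than the constant $c$ in \eqref{double}, and take $\eps$ much smaller than $\eps_0$.
Put
\[
\theta=\kappa^{1/3},\qquad\lambda=r^{1/3},
\]
and substitute $t=a_c+c_1\theta u$ and $s=a_c+c_1\theta v$ in \eqref{double}. The letter $s$
is then free, and we use it for a parameter in $[0,1]$. Define $\Phi_s=\Phi_0+s\Psi$, where
$\Psi(0)=0$ and
\[
\Phi_0(u)=\frac{u^3}3+\frac1r\sum_{j=1}^r\log\Big(u-\frac{\tau_j}\lambda\Big),\qquad
\Psi'(u)=\frac{c_1}{\theta^2}\big(\widetilde Z(a_c+c_1\theta u)-\beta\big)-u^2
-\frac\delta{\lambda^2}.
\]
On the rescaled contours, which end at $|u|=|v|=d/(c_1\theta)$, set
\[
I_s[P]=\frac1{(2\pi i)^2}\iint
\frac{e^{r\Phi_s(u)-\lambda\zeta u}}{e^{r\Phi_s(v)-\lambda\zeta'v}}\,P(u,v)\,du\,dv,\qquad
\K_s(\zeta,\zeta')=\lambda I_s\Big[\frac1{u-v}\Big].
\]
Theorem \ref{thm3} and \eqref{rairy} become
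\begin{equation}\label{ends}
\frac{e^{na_c(x_\zeta-x_{\zeta'})}}{c_1n^{2/3}}K_n(x_\zeta,x_{\zeta'})
=\K_1+c_1\lambda\theta\,I_1[H]+O(e^{-cn}),\qquad\KA=\K_0+O(e^{-cn}).
\end{equation}
By \eqref{Z0} and $\widetilde Z=Z_0+O(\kappa)$,
\begin{equation}\label{Psi}
\Psi'(u)=\theta(b-qu^3)+O\big(\theta^2(|u|+|u|^4)\big),\qquad
b=\frac{c_1}\kappa\big(\widetilde Z(a_c)-\beta\big)-\frac{\delta n^{1/3}}r=O(1).
\end{equation}
For the same reason, $|\Psi^{(k)}(u)|\le C\theta+C_0\theta|u|^{4-k}$ for $1\le k\le4$, where
$C_0$ does not depend on $d$. Since $\theta|u|\le d/c_1$, the cubic term dominates $\Psi$ on
the far parts of the contours.

The comparison rests on the identity
\begin{equation}\label{ds}
\partial_s\K_s=\lambda r\,I_s\Big[\frac{\Psi(u)-\Psi(v)}{u-v}\Big].
\end{equation}
Its integrand has no pole at $u=v$, so the two contours can be moved independently.

\subsection{Proof of Theorem \ref{thm1}}

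Let $r_0$ be a large constant. If $r<r_0$, then $\zeta$ and $\zeta'$ are bounded. With
fixed contours, \eqref{ends}--\eqref{ds} give (a) at once, with $\chi=0$ and
$\tilde\chi=-na_cx_\zeta$. So let $r\ge r_0$. Then $\hat\zeta=\zeta/\lambda^2$ lies in a
compact subset of $(-\infty,3/2^{2/3})$.

\emph{The contours.} Consider first $\varphi(u)=u^3/3+\log u-\hat\zeta u$. We have
\[
\Im\varphi'(u)=\Im u\,\big(2\Re u-|u|^{-2}\big).
\]
On the curve $\mathcal C=\{2|u|^2\Re u=1\}$, the real part $\Re u$ decreases from
$2^{-1/3}$ to $0$ as $|\Im u|$ grows, and
\[
\varphi'(u)=4(\Re u)^2-\frac1{2\Re u}-\hat\zeta .
\]
So $\varphi$ has two conjugate simple saddles on $\mathcal C$. By the first formula, they
are the strict nondegenerate maxima of $\Re\varphi$ on the vertical line through them. By
the second, they are its strict nondegenerate minima on $\mathcal C$.

Take the vertical line for $u$ and the curve $\mathcal C$ for $v$, up to a large fixed
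height. Continue horizontally to the rays $\arg u=\pm\pi/3$ and $\arg v=\pm2\pi/3$, and then
along these rays. The monotonicity of $\Re\varphi$ persists on the added pieces.

For large $r_0$ and small $\eps$, the function $\Phi_s-\hat\zeta u$ is close to $\varphi$
on the bounded parts. So small deformations of these contours work for it. Let $u_s(\zeta)$
be its upper saddle, and put
\[
\chi_s(\zeta)=\Re\big(r\Phi_s(u)-\lambda\zeta u\big)\big|_{u=u_s(\zeta)}.
\]
A hat will denote multiplication by $e^{\chi_s(\zeta')-\chi_s(\zeta)}$. Each contour
contributes a factor $O(r^{-1/2})$. Hence
\begin{equation}\label{Ibound}
\widehat I_s[P]=O(1/r)
\end{equation}
for every $P$ that has no pole at $u=v$ and is polynomially bounded on the contours. Since
$\chi_s=O(r)$, the terms $O(e^{-cn})$ stay exponentially small after conjugation.

\emph{The size of the kernel.} The operator $\partial_u+\partial_v$ annihilates $1/(u-v)$.
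Integration by parts and \eqref{Ibound} therefore give
\begin{equation}\label{offdiag}
(\zeta-\zeta')\widehat\K_s
=r\,\widehat I_s\Big[\frac{\Phi_s'(u)-\Phi_s'(v)}{u-v}\Big]+O(e^{-cn})=O(1).
\end{equation}
If $|\zeta-\zeta'|\le1/\lambda$, use the contours belonging to $\zeta$ for both variables.
They cross transversally at the two saddles. The crossing produces the residue term
$\frac\lambda{2\pi i}\int_{\bar u_s}^{u_s}e^{-\lambda(\zeta-\zeta')u}du$, and the remaining
double integral is $O(\lambda r^{-1/2})$. Together with \eqref{offdiag}, this shows that
\begin{equation}\label{dens}
\widehat\K_s=O(\lambda),\qquad
\K_s(\zeta,\zeta)=\frac\lambda\pi\Im u_s(\zeta)+O(\lambda r^{-1/2}).
\end{equation}

\emph{Part (a).} We have $\partial_s\chi_s(\zeta)=r\Re\Psi(u_s(\zeta))$ and
$u_s(\zeta)-u_s(\zeta')=O(|\zeta-\zeta'|/\lambda^2)$. Hence
\[
\partial_s\big(\chi_s(\zeta')-\chi_s(\zeta)\big)=O(\lambda\theta|\zeta-\zeta'|).
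\]
Combining this with \eqref{ds}, \eqref{Ibound}, and \eqref{offdiag} gives
$\partial_s\widehat\K_s=O(\lambda\theta)$. The term containing $H$ in \eqref{ends} is
$O(\lambda\theta/r)$ after conjugation. Integrating over $s$ proves (a), with $\chi=\chi_0$
and $\tilde\chi=\chi_1-na_cx_\zeta$. The size statements follow from \eqref{dens}.

\emph{Part (b).} Let $\zeta=\zeta'$ be bounded, and let $o(1)$ refer to $r\to\infty$ and
$\kappa\to0$. Then $u_s\to u_*=e^{i\pi/3}$ and $\Phi_s''(u_s)\to3u_*$. By
Lemma \ref{shift}, the chosen drift gives $b=-q/2+o(1)$.

Evaluate \eqref{ds} by the saddle point method. There are four pairs of saddles. At the
pairs $(u_*,u_*)$ and $(\bar u_*,\bar u_*)$ the amplitude is $\theta(b+q+o(1))$, by
\eqref{Psi}. These two pairs contribute
\[
\frac{\lambda\theta}\pi\Big(\Im\frac{-(b+q)}{3u_*}+o(1)\Big)
=\lambda\theta\Big(\frac{\sqrt3\,q}{12\pi}+o(1)\Big).
\]
At the two mixed pairs the amplitude is $\theta(b+q/4+o(1))$, and the exponential factor
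has modulus one. Each of them contributes a term of modulus
\[
\lambda\theta\Big(\frac{|b+q/4|}{4\pi^2}\cdot\frac{2\pi}3+o(1)\Big)
=\lambda\theta\Big(\frac{|q|}{24\pi}+o(1)\Big).
\]
Integrate over $s$, and divide by $\KA(\zeta,\zeta)=\lambda(\sqrt3/(2\pi)+o(1))$. We find
\[
\Big|\Theta-\frac16\Big|\le\frac1{6\sqrt3}+o(1).
\]
This places $\Theta$ in $[1/15,1/3]$ when $r$ is large and $\kappa$ is small. \qed

\subsection{Proof of Theorem \ref{thm2}}

Take $\delta=0$ in the definition of $\Psi$, and first let $r\ge r_0$. For $\varphi$ as
above, with $u_e=2^{-1/3}$ and $\hat\zeta=3u_e^2$,
\[
\varphi'(u)=(u-u_e)^2\,(1+2u_e/u).
\]
On the four rays from $u_e$ in the directions $\pm\pi/3$ and $\pm2\pi/3$, the last factor
has real part at least $2/3$.

Now let $u_s$ denote the real zero of $\Phi_s''$ near $u_e$, and put
$E_s=\lambda^2\Phi_s'(u_s)$. Then $E_0=E$, $\partial_su_s=O(\theta)$, and
$\partial_sE_s=O(\lambda^2\theta)$. The shift in the theorem is
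$\delta=E_1-E_0=O(rn^{-1/3})$. With $T=\lambda(u-u_s)$, define
\[
\Xi_s(T)=r\big[\Phi_s(u)-\Phi_s(u_s)-\Phi_s'(u_s)(u-u_s)\big].
\]
The bound on $\Psi'''$ shows that $\Re(\Xi_s'(T)/T^2)\ge1/2$ on the four rays from $T=0$,
provided $d$ and $\eps$ are small and $r_0$ is large.

Take $T\in1+e^{\pm\pi i/3}\R_+$ and $T'\in-1+e^{\pm2\pi i/3}\R_+$, both cut off at modulus
$dn^{1/3}/(2c_1)$. The cutoff costs an exponentially small error. On these contours,
\[
\Re\Xi_s(T)\le C-c|T|^3,\qquad\Re\Xi_s(T')\ge c|T'|^3-C .
\]
Also $\partial_s\Xi_s(T)=O(\theta(1+|T|)^4)$ on both, because $\Xi_s$ vanishes to third
order at $0$ and $\Xi_s'''(T)=\Phi_s'''(u_s+T/\lambda)$. Up to the cutoff error, the kernel
$\K_s(E_s+\eta,E_s+\eta')$ is conjugate to
\[
\mathcal J_s(\eta,\eta')=\frac1{(2\pi i)^2}\iint
\frac{e^{\Xi_s(T)-\eta T-\Xi_s(T')+\eta'T'}}{T-T'}\,dT\,dT' .
\]
Since $\Re T\ge1$ and $\Re T'\le-1$, for $\eta,\eta'\ge-L$ we get
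\begin{equation}\label{J}
|\mathcal J_s|\le Ce^{-\eta-\eta'},\qquad
|\partial_s\mathcal J_s|\le C\theta e^{-\eta-\eta'} .
\end{equation}
As long as $x,y\le\beta+\eps_0$, the other terms in \eqref{ends} are also
$O(\theta e^{-\eta-\eta'})$ after the same conjugation.

If $r<r_0$, take $\delta=0$ and use fixed contours in \eqref{rairy} with $\Re T\ge L+3$ and
$\Re T'\le L+1$. Conjugating by $e^{(L+2)\zeta}$ gives the same bounds.

The probability that an interval contains no eigenvalue is the Fredholm determinant of
$K_n$ on that interval. By \eqref{J} and Hadamard's inequality, the determinants of the two
kernels on the interval ending at $\beta+\eps_0$ differ by $O(\theta)$. The part of $\KA$
beyond that interval contributes $O(e^{-cn^{2/3}})$. By Corollary \ref{noout}, an eigenvalue
exceeds $\beta+\eps_0$ with probability $O(e^{-cn})$. This proves the first assertion.

Finally, $\Xi_0(T)\to T^3$ as $r\to\infty$. Hence $\mathcal J_0(\eta,\eta')$ tends to
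$3^{-1/3}K_{\rm Airy}(3^{-1/3}\eta,3^{-1/3}\eta')$. The domination in \eqref{J} gives
convergence of the determinants, which is the second assertion. \qed

\end{document}
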